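\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\m{{\mathfrak m}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\ac}{ac}

\begin{document}
\title[Exponents in Kaplansky's embedding]{The group of exponents in Kaplansky's embedding theorem for complete local domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A18, 12J20, 14E15}

\begin{abstract}
We consider valuations of arbitrary rank, with value group $\Phi$, centered in complete equicharacteristic noetherian local domains of dimension $n$ with perfect residue field. We determine the smallest group $\Phi^{[n]}\supseteq\Phi$ such that all of them are obtained by substituting Hahn series with exponents in $\Phi^{[n]}$ for the coordinates. It is $\Phi$ in characteristic zero, and also in characteristic $p$ when $\dim\Phi/p\Phi\geq n-1$. In all other cases it is $\Phi+\Psi[1/p]$, where $\Psi$ is the largest convex subgroup of $\Phi$ which does not have $\Z$ as an ordered quotient. This settles the question, raised by Teissier, of extending his embedded Kaplansky theorem to higher rank. It also shows that in positive characteristic his rank one statement needs an additional hypothesis from dimension three on.
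\end{abstract}
\maketitle

\section{Introduction}

Kaplansky's work on maximal valued fields (\cite{Ka}, \cite{Ka2}; see also \cite{Po}) implies that an equicharacteristic valued field with algebraically closed residue field $k$ and value group $\Phi$ is a valued subfield of the Hahn field $k((t^\Phi))$, provided that the characteristic is zero, or is $p>0$ with $\Phi=p\Phi$. In characteristic $p$ one can therefore always take the exponents in $\Phi[1/p]$. It has been known since those papers that the theory breaks down for general valued fields if no hypothesis is made.

One may hope that valuations of geometric origin behave better. An algebroid branch is parametrized by ordinary power series in every characteristic, although $\Z$ is not $p$-divisible. Moreover, the embedding of its ring is given by \emph{substitution} of series for the coordinates. For valuations of rank $>1$ this is not a matter of continuity, since the powers of the maximal ideal need not tend to zero for the valuation. We call an embedding given by substitution a \emph{parametrization}.

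Teissier obtained parametrizations with exponents in $\Phi$ for rational Abhyankar valuations from local uniformization, in \cite[\S 7]{Te1}. (A valuation centered in a local domain is rational if it has the same residue field.) San Saturnino \cite{S} used key polynomials to embed complete regular local rings with a rank one valuation in rings of generalized series, and Stepanov \cite{St} used Hahn series to lift points of local tropical varieties. The closest work to ours is \cite{Te2}. Its Theorem 7.1 states that a rational valuation of rank one on a complete equicharacteristic noetherian local domain with algebraically closed residue field is always induced by an embedding in $k[[t^{\Phi_{\geq0}}]]$. The fifth remark after it predicts a similar result in higher rank.

In this text we find, in every rank, dimension and characteristic, exactly which exponents are needed. Let
$$\Phi=\Psi_0\supset\Psi_1\supset\cdots\supset\Psi_h=(0)$$
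be the convex subgroups of an ordered group $\Phi$ of finite rational rank. Let $a$ be the first index such that $\Psi_a/\Psi_{a+1}$ is not isomorphic to $\Z$, with $a=h$ if there is none, and put $\Psi=\Psi_a$. In characteristic $p>0$ we define subgroups of $\Phi\otimes\Q$ by
\begin{equation}\label{group}
\Phi^\sharp=\Phi+\Psi[1/p],\qquad
\Phi^{[n]}=\begin{cases}\Phi&\text{if }\dim_{\mathbf F_p}\Phi/p\Phi\geq n-1,\\
\Phi^\sharp&\text{otherwise.}\end{cases}
\end{equation}
In characteristic zero we put $\Phi^{[n]}=\Phi$. Our result, Theorem \ref{main}, is the following.

\smallskip
\emph{Every valuation with value group $\Phi$ centered in an $n$-dimensional complete equicharacteristic noetherian local domain with perfect residue field $k$ has a parametrization with exponents in $\Phi^{[n]}$. If $\Phi$ is such a value group and $\Phi^{[n]}\neq\Phi$, there is a rational valuation on $k[[X_1,\ldots,X_n]]$ with value group $\Phi$ for which every possible group of exponents contains $\Phi^{[n]}$.}
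\smallskip

The value group itself thus always suffices in dimension $\leq2$. In dimension three it suffices for $\Phi=\Z\times\Q$ but not for $\Phi=\Q\times\Z$, both ordered lexicographically. Nor does it suffice there for $\Phi=\Z[1/\ell]$, where $\ell\neq p$ is a prime, so that \emph{Theorem 7.1 of \cite{Te2} does not hold as stated in positive characteristic}. For $\Phi=\Z\times\Z[1/\ell]$ the optimal group is $\Phi$ in dimension three and $\Z\times\Z[1/p\ell]$ in all higher dimensions. We use no result of \cite{Te2}.

Section \ref{divisible} derives from Kaplansky's theorem the existence of parametrizations with exponents in $\Phi[1/p]$. The case $\dim\Phi/p\Phi\geq n-1$ is treated in Section \ref{exact} by induction on the rank. It rests on Section \ref{monomial}, where Kuhlmann's henselian rationality theorem \cite{Ku3} is brought down to certain imperfect ground fields. (For perfect ground fields see \cite[\S 3.2]{Tem} and \cite{D-G}.) The lower bound comes from Section \ref{obstruction}, where we build valued fields in which some series would have a strictly decreasing sequence of exponents unless $\Psi$ becomes $p$-divisible.

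\section{Hahn series}

We fix a perfect field $k$. All valuations are trivial on $k$. A \emph{complete local domain over $k$} is a complete noetherian local domain with $k$ as a field of representatives, and a valuation is \emph{centered} in it if the valuation ring dominates it.

For a field $k'$ and an ordered abelian group $\Delta$, we denote by $k'((t^\Delta))$ the field of series with well ordered support, by $\nu_t$ its valuation and by $k'[[t^{\Delta_{\geq0}}]]$ its valuation ring. This field is maximal and complete. Every pseudo-convergent sequence, for $\nu_t$ or for a coarsening of $\nu_t$, has a limit in it.

We shall use Neumann's lemma \cite{N}. The sum of two well ordered subsets of $\Delta$ is well ordered, and so is the semigroup generated by a well ordered subset of $\Delta_{>0}$. In both cases each element has only finitely many decompositions. Consequently, series of positive value can be substituted in formal power series. In characteristic $p$, the binomial series then makes the group $U=\{1+f\mid\nu_t(f)>0\}$ a $\Z_p$-module, and
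\begin{equation}\label{binomial}
\nu_t\big((1+f)^b-1\big)=q\,\nu_t(f)\quad\text{if $b\in q\Z_p^*$, with $q$ a power of $p$.}
\end{equation}

A pseudo-convergent sequence $(a_j)$ in a valued field $(L,\nu)$ is \emph{of transcendental type} if $\nu(P(a_j))$ is eventually constant for every $P\in L[Y]$.

\begin{theorem}[{Kaplansky, \cite[Theorems 2, 3, 5]{Ka}}]\label{Kap}\
\begin{enumerate}
\item If $(a_j)$ is of transcendental type, any limit $y$ of it in an extension of $L$ is transcendental over $L$, and $\nu(P(y))$ is the eventual value of $\nu(P(a_j))$. Otherwise $(a_j)$ has a limit in an immediate algebraic extension of $L$.
\item If the residue field of $L$ is algebraically closed and, when it has characteristic $p>0$, the value group is $p$-divisible, then the maximal immediate extensions of $L$ are isomorphic as valued fields over $L$.
\end{enumerate}
\end{theorem}

\begin{definition}
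Let $(R,\m)$ be a complete local domain over $k$ and let $k'\supseteq k$. A local morphism of $k$-algebras $\iota\colon R\to k'[[t^{\Delta_{\geq0}}]]$ is \emph{analytic} if
$$\iota(f(x_1,\ldots,x_b))=f(\iota x_1,\ldots,\iota x_b)$$
for all $x_1,\ldots,x_b\in\m$ and $f\in k[[X_1,\ldots,X_b]]$.
\end{definition}

It is enough to check this for one system of generators of $\m$.

\begin{lemma}\label{finite}
If $R$ is finite over a power series subring $k[[x_1,\ldots,x_b]]$ on which $\iota$ is analytic, then $\iota$ is analytic.
\end{lemma}
\begin{proof}
Let $y_1,\ldots,y_c$ generate $\m$. Each $y_j$ is a root of a distinguished polynomial $P_j(x,Y_j)$. The morphisms $f\mapsto\iota(f(x,y))$ and $f\mapsto f(\iota x,\iota y)$ agree on $k[[X]][Y]$, so both vanish on the $P_j$. By Weierstrass division, $k[[X,Y]]=k[[X]][Y]+(P_1,\ldots,P_c)$.
\end{proof}

\begin{lemma}\label{frobenius}
Assume that $k$ has characteristic $p>0$, and let $v_t$ be a real valued coarsening of $\nu_t$. Let $\iota,\iota_0\colon R\to k'[[t^{\Delta_{\geq0}}]]$ be local $k$-morphisms. If $\iota_0$ is analytic and there is an $\epsilon>0$ such that $v_t(\iota g-\iota_0g)\geq\epsilon$ for all $g\in R$, then $\iota$ is analytic.
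\end{lemma}
\begin{proof}
Put $D(f)=\iota(f(x))-f(\iota x)$. We have
$$D(f)=\big(\iota(f(x))-\iota_0(f(x))\big)+\big(f(\iota_0x)-f(\iota x)\big).$$
Since $f(X)-f(X')$ is in the ideal generated by the $X_i-X'_i$, this gives $v_t(D(f))\geq\epsilon$ for every $f$. As $k$ is perfect, for each power $q$ of $p$ we can write $f$ as a finite sum $\sum X^ef_e^q$. Then $D(f)=\sum(\iota x)^eD(f_e)^q$, so that $v_t(D(f))\geq q\epsilon$ for all $q$. Hence $D(f)=0$.
\end{proof}

In order to argue by induction on the rank we must allow fields larger than $\Frac R$.

\begin{definition}
A \emph{valued pair} $(R,K)$ consists of a complete local domain $R$ over $k$, a field $K\supseteq R$ of finite transcendence degree over $R$, and a valuation $\nu$ of $K$ centered in $R$. We write $\Phi$ for its value group, $k_\nu$ for its residue field, $k'$ for an algebraic closure of $k_\nu$, and
$$n(K)=\dim R+\trdeg_RK.$$
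The pair is \emph{of finite type} if $K$ is finitely generated over $\Frac R$. A \emph{parametrization with exponents in} $\Delta\supseteq\Phi$ is a $k$-embedding $\iota\colon K\to k'((t^\Delta))$ which satisfies $\nu_t\circ\iota=\nu$ and is analytic on $R$.
\end{definition}

We recall Abhyankar's inequality \cite{Ab}. If a valuation of a field $K$, with value group $\Phi$ and residue field $k_\nu$, is centered in a noetherian local domain $S\subseteq K$, then
$$\dim_\Q\Phi\otimes\Q+\trdeg_{S/\m_S}k_\nu\leq\dim S+\trdeg_SK.$$
If equality holds and $K$ is finitely generated over $\Frac S$, then $\Phi$ is finitely generated and $k_\nu$ is finitely generated over $S/\m_S$. In particular, the valuation of a pair has finite rank.

\section{Parametrizations with $p$-divisible exponents}\label{divisible}

In this section the characteristic may be zero, in which case $\Phi[1/p]$ means $\Phi$.

\begin{proposition}\label{pdiv}
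Every valued pair $(R,K)$ has a parametrization with exponents in $\Delta=\Phi[1/p]$.
\end{proposition}
\begin{proof}
Let $M$ be the perfect closure of a strict henselization of $K$. It is henselian, with value group $\Delta$ and residue field $k'$. Since $k'^*$ is divisible, the residue map on units extends to a homomorphism $\ac\colon M^*\to k'^*$. Put $H=k'((t^\Delta))$. Call a $k$-morphism $\iota$ from a subalgebra of $M$ to $H$ \emph{adapted} if the initial term of $\iota(f)$ is $\ac(f)t^{\nu(f)}$ for all $f\neq0$.

We first check, by the usual argument, that \emph{an adapted morphism has an adapted extension to $M$}. Take a maximal adapted extension $\iota\colon L\to H$. Then $L$ is a field, and it is perfect and henselian because $M$ and $H$ are.

Suppose that $c\in k'$ is not in the residue field of $L$. If $c$ is transcendental over that field, we extend $\iota$ by sending a lift of $c$ to $c$. If it is algebraic, hence separable, we lift its minimal polynomial to $L$ and match the roots with residue $c$ in $M$ and in $H$.

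Suppose next that $\gamma\in\Delta$ has infinite order modulo $\nu(L^*)$. We extend $\iota$ by sending an element $f$ of value $\gamma$ to $\ac(f)t^\gamma$. If instead $\gamma$ has prime order $\ell$, then $\ell$ is invertible in $k$. An element $g\in L$ of value $\ell\gamma$ has an $\ell$-th root $f\in M$, which we send to the $\ell$-th root of $\iota(g)$ with initial term $\ac(f)t^\gamma$.

All these extensions are adapted. So by maximality $M/L$ and $H/\iota(L)$ are immediate. By Theorem \ref{Kap}(2), $\iota$ extends to a valued embedding of $M$, which is adapted because $M/L$ is immediate.

It remains to find an adapted analytic morphism on $R$. We do so for all complete local domains $R\subset M$ over $k$ in which $\nu$ is centered, by induction on $b=\dim R$. The case $b=0$ is trivial. If $b>0$, since the rank is finite there is a nonzero $x_b\in\m$ such that the multiples of $\nu(x_b)$ are cofinal in $\nu(R\setminus\{0\})$. Complete it to a system of parameters $x_1,\ldots,x_b$ and put $A=k[[x_1,\ldots,x_{b-1}]]$.

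By induction there is an adapted $\iota\colon M\to H$ which is analytic on $A$. Let $\psi\colon A[[x_b]]\to H$ be the substitution $x_i\mapsto\iota(x_i)$. It agrees with $\iota$ on $A[x_b]$. A nonzero $f\in A[[x_b]]$ can be written $f_0+x_b^Ng$ with $f_0\in A[x_b]$, $g\in A[[x_b]]$ and $N\nu(x_b)>\nu(f)$. Hence $\psi(f)$ and $\iota(f)$ have the same initial term, and $\psi$ is adapted. Any adapted extension of $\psi$ to $M$ is analytic on $R$ by Lemma \ref{finite}.
\end{proof}

\section{Immediate extensions of monomial fields}\label{monomial}

In this section and the next two the characteristic is $p>0$. The letter $v$ always denotes a nontrivial real valued valuation.

Let $\Gamma$ be a torsion free abelian group of finite rational rank $s$. We have $\dim\Gamma/p\Gamma\leq s$. If equality holds, lifts of a basis of $\Gamma/p\Gamma$ generate a subgroup $\Lambda\simeq\Z^s$ such that $\Gamma/\Lambda$ is a torsion group without $p$-torsion. Thus
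\begin{equation}\label{local}
\Gamma\subseteq\Lambda\otimes\Z_{(p)}\quad\text{and}\quad\bigcap_ip^i\Gamma=(0).
\end{equation}

\begin{definition}
A complete valued field $(E,v)$ with value group $\Gamma$ is \emph{monomial} if:
\begin{itemize}
\item the rational rank of $\Gamma$ is finite and equal to $\dim\Gamma/p\Gamma$;
\item $E$ has a field of representatives $F$, with $[F:F^p]<\infty$;
\item there is a group $F^*\subseteq T\subseteq E^*$ such that $v$ induces an isomorphism $T/F^*\simeq\Gamma$ and $F[T]$ is dense in $E$.
\end{itemize}
\end{definition}

An element of $E$ is then in a unique way a sum of elements of $T$ with distinct values, finitely many of which lie below any given bound. We call them its \emph{terms}. For a power $q$ of $p$, the field $E^{1/q}$ is finite over $E$ and monomial, with group $T^{1/q}$.

A monomial field is \emph{defectless}: the degree of each finite extension is the product of the ramification index and the residue degree. Indeed, let the values of $u_1,\ldots,u_s\in T$ lift a basis of $\Gamma/p\Gamma$. The field $F(u_1,\ldots,u_s)$ is defectless by the generalized stability theorem \cite[Theorem 1.1]{Ku2}. This property passes to henselizations and their tame extensions \cite[Theorem 2.14, Proposition 2.18]{Ku2}, hence to $F(T)$, which is obtained by extracting roots of order prime to $p$. It then passes to the completion $E$ \cite[\S 3.6.2]{BGR}. In particular, $E$ has no proper immediate algebraic extension.

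\begin{proposition}\label{rational}
Let $K$ be a complete immediate extension of a monomial field $E$. If $K$ has a dense subfield $K_1$ which is finitely generated of transcendence degree $\leq1$ over $E$, then $E[y]$ is dense in $K$ for some $y\in K$.
\end{proposition}

We may assume that $K\neq E$, and we begin with some preparation. Let $C$ be the algebraic closure of $E$ in an algebraic closure of $K$. Since $E$ is defectless, a finite extension $E'$ of $E$ has a basis $e_1=1,e_2,\ldots$ such that
\begin{equation}\label{orth}
v\Big(\sum e_if_i\Big)=\min v(e_if_i)
\end{equation}
for all $f_i\in E$. As $K/E$ is immediate, this remains true for $f_i\in K$. So $K$ and $C$ are linearly disjoint over $E$, and $KE'/E'$ is immediate. The completion $\Omega$ of $KC$ is therefore immediate over $C$. For $f\in\Omega$ put
$$\mu(f)=\sup_{c\in C}v(f-c).$$
This supremum is not attained when it is finite. We have $\mu(f+g)\geq\min(\mu(f),\mu(g))$, $\mu(f^p)=p\mu(f)$, and $\mu(cf)=v(c)+\mu(f)$ for $c\in C$. Call $y\in\Omega$ a \emph{generator} if $\mu(y)<\infty$ and $C[y]$ is dense in $\Omega$.

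Apply \eqref{orth} to the finite extensions of $E'$ and project on the first basis vector. We obtain:
\begin{itemize}
\item[$(*)$] If $f\in KE'$, then $\mu(f)=\sup_{c\in E'}v(f-c)$. If $y\in KE'$ is a generator, then $E'[y]$ is dense in $KE'$.
\end{itemize}

The first two parts of the next lemma are essentially contained in \cite{Ka}.

\begin{lemma}\label{taylor}
Let $y\in\Omega$ with $\mu=\mu(y)<\infty$. Let $P\in C[Y]$ be nonconstant and write $P(Y+Z)=\sum P_i(Y)Z^i$.
\begin{enumerate}
\item $C[y]$ is dense in $C(y)$, and
$$v(P(y))<\mu(P(y))=\min_{i\geq1}\big(v(P_i(y))+i\mu\big).$$
\item The set $I$ of indices where the minimum is attained consists of powers of $p$. If $c_i\in C$ satisfy $v(P_i(y)-c_i)>v(c_i)$ for $i\in I$, the additive polynomial $A=\sum_{i\in I}c_iY^i$ satisfies $\mu(P(y)-A(y))>\mu(P(y))$.
\item If $y$ is a generator, then $f\in\Omega$ is a generator if and only if $\mu(f-uy)>\mu(uy)$ for some $u\in C^*$.
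\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $b\in C$. If $c\in C$ and $\delta=v(y-c)$ is close enough to $\mu$, then $\delta>v(y-b)=v(c-b)$. The geometric series in $(y-c)/(b-c)$ shows that $1/(y-b)$ is in the closure of $C[y]$, whence the density. By factoring a nonzero $Q\in C[Y]$ we also get, for $\delta$ close to $\mu$,
$$v(Q(y))=v(Q(c))<v(Q_i(c))+i\delta\qquad(i\geq1).$$
Applied to $P-b$ and to the $P_i$, this gives $v(P(y)-b)<v(P_i(y))+i\mu$ for all $b\in C$ and $i\geq1$. Conversely, $v(P(y)-P(c))\geq\min_{i\geq1}(v(P_i(y))+i\delta)$, and we let $\delta$ tend to $\mu$.

(2) Suppose that $P_i\neq0$ and that the largest power $j$ of $p$ dividing $i$ is less than $i$. Then $(P_j)_{i-j}=\binom ijP_i$, and $\binom ij$ is prime to $p$. By (1), $v(P_j(y))<v(P_i(y))+(i-j)\mu$, so $i\notin I$. The last assertion follows from (1) applied to $P-A$, and is trivial if $P-A$ is constant.

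(3) Suppose that the inequality holds. After dividing $f$ by $u$ and subtracting a constant, we have $v(f-y)\geq\mu+\epsilon$ with $\epsilon>0$. Taylor's formula and (1) give $v(Q(f)-Q(y))\geq v(Q(y))+\epsilon$ for all $Q\in C[Y]$. So for each $g\in\Omega^*$ there is a $Q$ with $v(g-Q(f))\geq v(g)+\epsilon$. By iteration, $C[f]$ is dense.

Conversely, let $f$ be a generator. By density and (2) there are nonzero additive polynomials $A=\sum c_iY^i$ and $B=\sum b_iY^i$ with
$$\mu(f-A(y))>\mu(f),\qquad\mu(y-B(f))>\mu,$$
whose nonzero coefficients satisfy $v(c_i)+i\mu=\mu(f)$ and $v(b_i)+i\mu(f)=\mu$. It follows that $\mu(y-B(A(y)))>\mu$. The leading term $bY^D$ of $B\circ A$ satisfies $v(b)+D\mu=\mu$, so (1) forces $D=1$. Thus $A=uY$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rational}]
By $(*)$ it suffices to find a generator in $K$.

\smallskip\noindent
\emph{Step 1: there is a generator in $KC$.} The function field $K_1C/C$ is immediate of transcendence degree one. By \cite[Theorem 1.1]{Ku3}, such a field over an algebraically closed field is contained in the henselization of $C(y)$ for some $y\in K_1C$. As the rank is one, $C(y)$ is dense in $\Omega$. We have $\mu(y)<\infty$, since otherwise $C$ would be dense in $\Omega$ and $(*)$ would give $K=E$. By Lemma \ref{taylor}(1), $y$ is a generator.

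\smallskip\noindent
\emph{Step 2: there is a generator in some $KE^{1/q}$.} (Compare \cite[Theorem 3.2.3]{Tem}. We use a trace argument in the manner of Tate.) Let $E_\infty$ be the perfect closure of $E$. Let $E''/E_\infty$ be a finite Galois extension, with group $G$, such that $y\in KE''$. Each $\sigma\in G$ extends to an isometry of $\Omega$ fixing $K$ and preserving $C$, so $\sigma y$ is a generator and $\mu(\sigma y)=\mu(y)$. By Lemma \ref{taylor}(3) there are $\eta>0$ and $u_\sigma\in C$, with $u_1=1$, such that
$$\mu(\sigma y-u_\sigma y)\geq\mu(y)+3\eta\qquad(\sigma\in G).$$
Dual bases for the trace provide $b_i,b_i^*\in E''$ such that $\sum_ib_i\sigma(b_i^*)$ is $1$ for $\sigma=1$ and $0$ otherwise. Since $E''$ is perfect, we may replace all these elements by their $p^N$-th roots, and so assume that their values exceed $-\eta$. Put
$$y_i=\sum_\sigma\sigma(b_i^*y)\in KE_\infty,\qquad w_i=\sum_\sigma\sigma(b_i^*)u_\sigma\in C.$$
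As $\sum b_iw_i=1$, some $w_i$ has value $<\eta$. For this index,
$$\mu(y_i-w_iy)>\mu(y)+2\eta>\mu(w_iy),$$
and $y_i$ is a generator.

\smallskip\noindent
\emph{Step 3: there is a generator in $K$.} Put $E'=E^{1/q}$ and $T'=T^{1/q}$. Let now $y\in KE'$ be a generator, and put $\mu=\mu(y)$. Take for the $e_i$ in \eqref{orth} the products of a basis of $F^{1/q}/F$ by elements of $T'$ whose values represent $q^{-1}\Gamma/\Gamma$. The projections $\pi_i\colon KE'\to e_iK$ do not decrease $v$, and they send an element of $T'$ to zero or to an element of $T'$ of the same value. By $(*)$ we have $\mu(\pi_iy)\geq\mu$. Since $y=\sum\pi_iy$, equality holds for one of the projections, which we call $\pi$.

By $(*)$ and Lemma \ref{taylor}(2) we can write
$$\pi y=c+A(y)+f,\qquad c\in E',\quad v(f)>\mu,$$
where $A=\sum_{i\in I}c_iY^i$ is additive and nonzero, $c_i\in T'$ and $v(c_i)+i\mu=\mu$. If $D=\deg A$ is $1$, then $\pi y$ is a generator by Lemma \ref{taylor}(3). Its quotient by the corresponding basis vector is a generator in $K$.

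Suppose then that $D>1$. Since $KE'/E'$ is immediate, we can choose successively $g_j\in T'$ such that, with $a_j=\sum_{l<j}g_l$, we have $v(y-a_j-g_j)>v(y-a_j)$. Write
$$v(g_j)=v(y-a_j)=\mu-\epsilon_j.$$
The $\epsilon_j$ are positive and strictly decreasing. They tend to zero: if $b\in E'$ and $v(y-b)>\delta$, the $g_j$ of value $\leq\delta$ are terms of $b$, so there are only finitely many of them. Consider the identity
$$c+A(a_j)-\pi a_j=\pi(y-a_j)-A(y-a_j)-f.$$
The right side has value $\mu-D\epsilon_j$. For large $j$ this is not the value of a term of $c$. It is therefore the value of some $c_ig_l^i$ or $\pi g_l$ with $l<j$. Hence, for all large $j$, there is an $l<j$ such that $\epsilon_l/\epsilon_j$ is a power of $p$.

It follows that there is a fixed $l$ such that $\epsilon_l/p^N$ is one of the $\epsilon_j$ for infinitely many $N$. But $(D-1)\mu=-v(c_D)\in q^{-1}\Gamma$, so $q(D-1)\epsilon_j\in\Gamma$ for all $j$. Thus $q(D-1)\epsilon_l$ is a nonzero element of $\bigcap p^N\Gamma$, which contradicts \eqref{local}.
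\end{proof}

\section{Parametrizations with smaller groups of exponents}\label{exact}

Let $(R,K)$ be a valued pair with $\Phi\neq0$. Let $v$ be the coarsening of $\nu$ with value group $\Gamma=\Phi/\Psi_1\subset\R$, let $F$ be its residue field and $\mathfrak p$ its center in $R$. Then $(R/\mathfrak p,F)$ is a valued pair with value group $\Psi_1$ and residue field $k_\nu$, which we call the \emph{residual pair}. Both $v$ and $\nu$ extend to the completion $\widehat K$ of $K$ for $v$, without change of value group or residue field.

We shall use the fact that a field of representatives of a complete local ring of characteristic $p$ contains every perfect subfield of that ring.

\begin{proposition}\label{sharp}
Every valued pair has a parametrization with exponents in $\Phi^\sharp$.
\end{proposition}
\begin{proof}
We use induction on the integer $a$ of the introduction. If $a=0$, then $\Phi^\sharp=\Phi[1/p]$ and Proposition \ref{pdiv} applies. If $a>0$, then $\Gamma=\Z$ and $\widehat K=F((u))$ by Cohen's theorem, with $k\subseteq F$. By induction the residual pair has a parametrization $\bar\iota$ with exponents in $\Psi_1^\sharp$. Put
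$$\iota\Big(\sum c_iu^i\Big)=\sum\bar\iota(c_i)t^{i\nu(u)}.$$
This is a $k$-embedding inducing $\nu$. On $R$ it differs from the analytic morphism $g\mapsto\bar\iota(g\bmod\mathfrak p)$ by series whose value in $\Phi^\sharp/\Psi_1^\sharp=\Z$ is at least $1$. So it is analytic by Lemma \ref{frobenius}.
\end{proof}

Define an integer $d(K)$ by
$$p^{d(K)}=(\Phi:p\Phi)\,[k_\nu:k_\nu^p].$$
We have $[K:K^p]\geq p^{d(K)}$, and $[K:K^p]=p^{n(K)}$ for pairs of finite type. Since $k$ is perfect,
\begin{equation}\label{chain}
d(K)\leq\dim_\Q\Phi\otimes\Q+\trdeg_kk_\nu\leq n(K).
\end{equation}

\begin{proposition}\label{small}
A valued pair $(R,K)$ has a parametrization with exponents in $\Phi$ in each of the following cases:
\begin{itemize}
\item[(i)] $d(K)=n(K)$;
\item[(ii)] $d(K)=n(K)-1$ and the pair is of finite type.
\end{itemize}
\end{proposition}
\begin{proof}
We use induction on the rank. In rank zero we have $R=k$ and $K\subseteq k'$.

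\smallskip\noindent
\emph{The residual pair.} The rational rank of $\Phi$ equals $\dim\Phi/p\Phi$. Otherwise the first inequality in \eqref{chain} would be strict. We would then be in case (ii) with equality in Abhyankar's inequality, and $\Phi$ would be finitely generated, which is absurd. Both invariants are additive in exact sequences of torsion free groups, so $\dim\Gamma/p\Gamma$ equals the rational rank $s$ of $\Gamma$.

Abhyankar's inequality for $v$ and $R_{\mathfrak p}$, together with the equality $\dim R=\dim R_{\mathfrak p}+\dim R/\mathfrak p$, gives
$$d(K)-s=d(F)\leq n(F)\leq n(K)-s.$$
If $d(F)<n(F)$, we are in case (ii) and the last inequality is an equality, so the residual pair is of finite type. Thus the residual pair satisfies (i) or (ii), and it has a parametrization $\bar\iota\colon F\to k'((t^{\Psi_1}))$.

Moreover, $F$ is separable algebraic over a finitely generated extension $F_0$ of $\Frac(R/\mathfrak p)$. This is clear if the residual pair is of finite type. If $d(F)=n(F)$, let $F_0$ contain a transcendence basis and $n(F)$ elements which are $p$-independent in $F$. These form a $p$-basis of $F_0$, so $F/F_0$ is separable by MacLane's criterion.

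\smallskip\noindent
\emph{The structure of $\widehat K$.} Localize a finitely generated $R$-subalgebra of the valuation ring of $v$ at the center of $v$. If the subalgebra is large enough, the resulting local ring $S$ has the following properties:
\begin{itemize}
\item its residue field contains $F_0$, and the values of its nonzero elements generate $\Gamma/p\Gamma$;
\item $K$ is algebraic over $\Frac S$, and equal to it in case (ii).
\end{itemize}
The dimension inequality gives
$$\dim S\leq n(K)-n(F)\leq s+n(K)-d(K).$$
Since $S$ is noetherian, $v\geq\epsilon$ on $\m_S$ for some $\epsilon>0$. Hence $S\to\widehat K$ extends to the $\m_S$-adic completion of $S$. Its image $S'$ is a complete local domain with the same residue field, we have $\dim S'\leq\dim S$, and $v\geq\epsilon$ on $\m_{S'}$.

By the Cohen--Gabber theorem \cite[Theorem 1.1]{K-S}, $S'$ has a field of representatives $\kappa$ and a system of parameters $X$ such that $\Frac S'$ is finite and separable over $\Frac\kappa[[X]]$. The closure of $\kappa(X)$ in $\widehat K$ contains $\kappa[[X]]$. By Krasner's lemma there is therefore a finite extension $K_0\subseteq\widehat K$ of $\kappa(X)$ whose closure contains $S'$. By Hensel's lemma, $\kappa$ extends to a field of representatives of $(\widehat K,v)$, which we identify with $F$. We have $k\subseteq\kappa\subseteq F$.

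Choose $u_1,\ldots,u_s\in K_0$ whose values give a basis of $\Gamma/p\Gamma$. Let $T_0$ be the group generated by $F^*$ and the $u_i$, and put
$$T=\{g\in\widehat K^*\mid g^N\in T_0\text{ for some $N$ prime to }p\}.$$
By \eqref{local} and Hensel's lemma, $v(T)=\Gamma$. An element of $T$ of value zero is algebraic over the field of representatives $F$, so it lies in $F$. Hence the closure $E$ of $F[T]$ is a monomial field, and $\widehat K/E$ is immediate.

The $u_i$ are algebraically independent over $\kappa$, so that
$$\trdeg_EEK_0\leq\dim S-s\leq n(K)-d(K).$$
Recall that $E$ has no proper immediate algebraic extension. In case (i) it thus contains $K_0$, then $S$, then $K$, and we get $\widehat K=E$. In case (ii), $EK_0$ is dense in $\widehat K$, and Proposition \ref{rational} gives a $y$ such that $E[y]$ is dense in $\widehat K$.

\smallskip\noindent
\emph{The embedding.} Define a homomorphism $\chi$ from $T_0$ to the group of series of value zero in $k'((t^{\Psi_1}))$ by $\chi(u_i)=1$ and $\chi(c)=\bar\iota(c)t^{-\nu(c)}$ for $c\in F^*$. The target is divisible by every integer prime to $p$, and $T/T_0$ is torsion without $p$-torsion. So $\chi$ extends to $T$. The map $g\mapsto\chi(g)t^{\nu(g)}$ is multiplicative on $T$ and equals $\bar\iota$ on $F^*$. Applied term by term, it gives an embedding $\iota\colon E\to k'((t^\Phi))$ inducing $\nu$.

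Let $v_t$ be the coarsening of $\nu_t$ with value group $\Gamma$. If $\widehat K\neq E$, choose $a_j\in E$ such that $v(y-a_j)$ increases strictly to $\sup_{c\in E}v(y-c)$. This pseudo-convergent sequence has no limit in $E$, so it is of transcendental type by Theorem \ref{Kap}(1). Send $y$ to a limit of $(\iota a_j)$ for $v_t$. This extends $\iota$ to $E(y)$, and by continuity to $\widehat K$, with $v_t\circ\iota=v$. Every element of $\widehat K^*$ has the form $g(1+f)$ with $g\in T$ and $v(f)>0$, so we also have $\nu_t\circ\iota=\nu$.

Finally, $R\subseteq S'=\kappa\oplus\m_{S'}$. Thus $v_t(\iota g-\bar\iota(g\bmod\mathfrak p))\geq\epsilon$ for all $g\in R$, and $\iota$ is analytic on $R$ by Lemma \ref{frobenius}.
\end{proof}

\section{Valued fields which force the exponents to be divisible}\label{obstruction}

Let $\Phi$ be an ordered group of finite rational rank $r$ whose subgroup $\Psi$ is not zero, and put $m=\dim\Phi/p\Phi$. Note that $\Phi$ is countable.

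\begin{definition}
A valued field $(L,\nu)$ with value group $\Phi$ is \emph{obstructed} if the existence of a field embedding $\iota\colon L\to k''((t^\Delta))$ with $\nu_t\circ\iota=\nu$, for any field $k''$ and any ordered group $\Delta\supseteq\Phi$, implies $\Psi\subseteq\bigcap_jp^j\Delta$. Equivalently, it implies $\Phi^\sharp\subseteq\Delta$ inside $\Delta\otimes\Q$.
\end{definition}

\begin{proposition}\label{tower}
Put $N=r$ if $m<r$, and $N=r+1$ if $m=r$. There is an obstructed field $L\supset k$ with value group $\Phi$ and residue field $k$, which is an increasing union of simple finite extensions $L_j$ of a purely transcendental extension $L_0$ of $k$ of transcendence degree $N$.
\end{proposition}
\begin{proof}
The quotient of $\Psi$ by its largest proper convex subgroup is not cyclic. So there is an order preserving homomorphism $\gamma\mapsto\bar\gamma$ from $\Psi$ to $\R$ with dense image. Let $(\psi_j)_{j\geq1}$ be a sequence in which every element of $\Psi$ occurs infinitely often. In both cases we shall have powers $q_0,q_1,\ldots$ of $p$ and elements $\delta_j,\beta_j\in\Psi$ such that
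\begin{equation}\label{choices}
q_j\geq p^jq_{j-1},\quad\delta_j\in\psi_j+p^j\Psi,\quad\beta_j=q_{j-1}\delta_j,\quad\frac1{j+1}<\bar\beta_j<\frac1j.
\end{equation}
By density, $\delta_j$ can be chosen as soon as $q_{j-1}$ is known. Given a valued embedding $L\subset k''((t^\Delta))$, we shall find series $w,w_1,w_2,\ldots$ such that
\begin{equation}\label{witness}
\nu_t(w-w_j)=\beta_j\quad\text{and the support of $w_j$ is contained in }q_j\Delta.
\end{equation}
This will show that $L$ is obstructed. Indeed, the $\beta_j$ decrease strictly, so only finitely many of them are in the support of $w$. For large $j$ we thus have $\beta_j\in q_j\Delta$, whence $\psi_j\in p^j\Delta$.

\smallskip\noindent
\emph{The case $m<r$.} Let $\Lambda_0\subset\Phi$ be finitely generated of rank $r$. The natural map
$$\Lambda_0\otimes\Z_p\to\varprojlim\Phi/p^i\Phi\simeq\Z_p^m$$
kills some $\omega\neq0$. For a finitely generated group $\Lambda$ between $\Lambda_0$ and $\Phi$, let $q(\Lambda)$ be the largest power of $p$ dividing $\omega$ in $\Lambda\otimes\Z_p$. It tends to infinity as $\Lambda$ exhausts $\Phi$. We can therefore choose alternately the $\delta_j$ and an increasing sequence of finitely generated groups $\Lambda_j\ni\delta_j$, with union $\Phi$, so that \eqref{choices} holds with $q_j=q(\Lambda_j)$. Choose linear forms $\chi_j\colon\Lambda_{j-1}\to\Z$ with $\chi_j(\omega)\in q_{j-1}\Z_p^*$.

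Let $L_j$ be the fraction field of the group algebra of $\Lambda_j$ over $k$, with monomials $x_j^\gamma$ and the monomial valuation $\nu(x_j^\gamma)=\gamma$. We embed $L_{j-1}$ in $L_j$ by
\begin{equation}\label{twist}
x_{j-1}^\gamma=x_j^\gamma\,(1+x_j^{\delta_j})^{\chi_j(\gamma)}\,\theta_j(\gamma),
\end{equation}
where $\theta_j\colon\Lambda_{j-1}\to L_j^*$ is a homomorphism with $\nu(\theta_j(\gamma)-1)>\beta_j$ for all $\gamma$. Any such $\theta_j$ gives a valued embedding.

We choose $\theta_j$ so that $L_j/L_{j-1}$ is finite and separable. Let $f_1,\ldots,f_r$ be the right sides of \eqref{twist} for $\theta_j=1$ and $\gamma$ in a basis of $\Lambda_{j-1}$, and write $L_j=k(Y_1,\ldots,Y_r)$. The Jacobian of the elements $f_i+c^pY_i$ is $\det(\partial f/\partial Y+c^p\,\mathrm{Id})$, which vanishes for only finitely many $c\in L_j$. We replace the $f_i$ by these elements, for another $c$ of sufficiently large value. Each $L_j$ is now simple over $L_0$, and we put $L=\bigcup L_j$.

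Suppose that $L\subset k''((t^\Delta))$. Let $u_j(\gamma)\in U$ be the quotient of the series $x_j^\gamma$ by its initial term. Extend the homomorphisms $u_j$ and $\theta_j$ by $\Z_p$-linearity. From \eqref{twist} we get
$$u_{j-1}(\omega)=u_j(\omega)\,(1+x_j^{\delta_j})^{\chi_j(\omega)}\,\theta_j(\omega).$$
By \eqref{binomial}, $\nu_t(u_{j-1}(\omega)-u_j(\omega))=\beta_j$. Since the $\beta_j$ decrease strictly, $\nu_t(u_0(\omega)-u_j(\omega))=\beta_j$. As $u_j(\omega)$ is a $q_j$-th power, \eqref{witness} holds with $w=u_0(\omega)$ and $w_j=u_j(\omega)$.

\smallskip\noindent
\emph{The case $m=r$.} Put $q_j=p^{j(j+1)/2}$ and choose the $\delta_j$ as in \eqref{choices}. By \eqref{local} there is a group $\Lambda_0\simeq\Z^r$ with $\Lambda_0\subseteq\Phi\subseteq\Lambda_0\otimes\Z_{(p)}$. Let $B=k(x^\Phi)$ be the subfield of $k((x^\Phi))$ generated by the monomials.

Enumerate $\Phi$. Choose successively $\alpha_j\in q_{j-1}\Psi$, for $j\geq1$, such that $-1/j<\bar\alpha_j<-1/(j+1)$ and
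\begin{equation}\label{generic}
e\alpha_j\neq\gamma+\sum_{i<j}n_i\alpha_i
\end{equation}
for all integers $1\leq e\leq j$ and $0\leq n_i\leq j$, and all $\gamma$ among the first $j$ elements of $\Phi$. Only finitely many values are excluded at each step.

We claim that the sequence $a_j=\sum_{i<j}x^{\alpha_i}$ is of transcendental type over $B$. If not, take $P$ of least degree such that $\nu(P(a_j))$ is not eventually constant. We may assume that its coefficients are in $k[x^\Phi]$. In the expansion
$$P(a_{j+1})-P(a_j)=\sum_{i\geq1}P_i(a_j)x^{i\alpha_j}$$
the values $\nu(P_i(a_j))$ are eventually constant. Since the $\alpha_j$ increase strictly, for large $j$ one summand, of fixed index $e$, has a value $\gamma+e\alpha_j$ smaller than those of the others. So $(P(a_j))$ is eventually pseudo-convergent. As its values are not eventually constant, $\nu(P(a_j))=\gamma+e\alpha_j$ for large $j$. But every exponent of $P(a_j)$ has the form $\gamma'+\sum_{i<j}n_i\alpha_i$, with $\gamma'$ in a fixed finite set and $0\leq n_i\leq\deg P$. This contradicts \eqref{generic} and proves the claim.

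For $j\geq0$ put $\zeta_j=\sum_{i>j}x^{\alpha_i/q_j}\in k((x^\Phi))$. Its partial sums are also of transcendental type over $B$, because the $q_j$-th power of a polynomial in them is a fixed polynomial in the $a_l$. Give the rational function field $B(z_j)$ the valuation induced by $z_j\mapsto\zeta_j$, and embed $B(z_{j-1})$ in $B(z_j)$ by
$$z_{j-1}=x^{\alpha_j/q_{j-1}}+x^{\delta_j}+z_j^{p^j}.$$
Under $z_j\mapsto\zeta_j$ the right side becomes $\zeta_{j-1}+x^{\delta_j}$. Since $\delta_j>0$ and the $\alpha_i$ are negative, this is a limit of the partial sums of $\zeta_{j-1}$. By Theorem \ref{Kap}(1) the valuations are compatible. The union $L$ of the $B(z_j)$ has value group $\Phi$ and residue field $k$.

Exhaust $\Phi$ by an increasing sequence of finitely generated groups $\Lambda_j\supseteq\Lambda_0$ containing $\alpha_j/q_{j-1}$ and $\delta_j$, and put $L_j=k(x^{\Lambda_j},z_j)$. This field is generated over $L_0$ by the algebraic element $z_j$ and finitely many separable elements, so it is simple over $L_0$.

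Suppose that $L\subset k''((t^\Delta))$. Let $u(\gamma)\in U$ be the quotient of the series $x^\gamma$ by its initial term. If $e_1,\ldots,e_r$ is a basis of $\Lambda_0$, each $u(\gamma)$ is a product of powers of the $u(e_i)$ with exponents in $\Z_{(p)}$. So the supports of all the $u(\gamma)$ lie in one well ordered set. Since the $\alpha_i$ increase strictly, Neumann's lemma shows that the sum $\sum_ix^{\alpha_i}$ is defined, coefficient by coefficient, in $k''((t^\Delta))$. Put
$$w=z_0-\sum_{i\geq1}x^{\alpha_i},\qquad w_j=z_j^{q_j}-\sum_{i>j}x^{\alpha_i}.$$
All the summands of $w_j$ are $q_j$-th powers. From $z_0=\sum_{i\leq j}(x^{\alpha_i}+x^{\beta_i})+z_j^{q_j}$ we get $w-w_j=\sum_{i\leq j}x^{\beta_i}$, which has value $\beta_j$. This is \eqref{witness}.
\end{proof}

The field $L$ is not finitely generated, but one more variable suffices to generate it topologically. The idea of encoding an infinite algebraic extension in a valuation of a rational function field is found, for separable extensions, in \cite[Theorem 1.3]{Ku1}.

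\begin{lemma}\label{dense}
There is an element $z$ of the completion $\widehat L$ such that $L_0(z)$ is dense in $\widehat L$. The field $L_0(z)$ is obstructed.
\end{lemma}
\begin{proof}
Write $L_j=L_0(b_j)$. For $\gamma\in\Phi$, let $W_{j,\gamma}$ be the set of $z\in\widehat L$ such that $\nu(P(z)-b_j)>\gamma$ for some $P\in L_0[Y]$. It is open, and contains the primitive elements of $L_i/L_0$ for all $i\geq j$. The extension $L_i/L_0$ has finitely many intermediate fields, so for $f\in L_i$ the element $f+cb_i$ is primitive for all but finitely many $c\in L_0$. Hence $W_{j,\gamma}$ is dense. Since the rank is finite, $\widehat L$ is a complete metric space, and by Baire's theorem some $z$ lies in all the $W_{j,\gamma}$. Then $L_0[z]$ is dense.

Consider a valued embedding of $L_0(z)$ in $k''((t^\Delta))$, and let $\Delta'$ be the convex hull of $\Phi$ in $\Delta$. The exponents of the image series are in $\Delta'$ or above $\Delta'$. Deleting the terms of the second kind gives a valued embedding in $k''((t^{\Delta'}))$. As $\Phi$ is cofinal in $\Delta'$, it extends by continuity to $\widehat L\supseteq L$. So $\Phi^\sharp\subseteq\Delta'\subseteq\Delta$.
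\end{proof}

\section{The embedded Kaplansky theorem in arbitrary rank}

Recall that $\Phi^{[n]}$ is given by \eqref{group} in characteristic $p$ and equals $\Phi$ in characteristic zero.

\begin{theorem}[Kaplansky embedding with the optimal group of exponents]\label{main}
Let $k$ be a perfect field.
\begin{enumerate}
\item Let $R$ be a complete local domain over $k$ of dimension $n$, with maximal ideal $(x_1,\ldots,x_b)$. Let $\nu$ be any valuation of $\Frac R$ centered in $R$, let $\Phi$ be its value group and $k'$ an algebraic closure of its residue field. There are series $x_i(t)$ of positive value such that substitution defines an embedding
$$R\longrightarrow k'[[t^{\Phi^{[n]}_{\geq0}}]],\qquad f(x_1,\ldots,x_b)\mapsto f(x_1(t),\ldots,x_b(t)),$$
through which $\nu_t$ induces $\nu$.
\item Let $\Phi$ be an ordered group of rational rank $r<n$ such that $\Phi^{[n]}\neq\Phi$. There is a rational valuation $\nu$ centered in $k[[X_1,\ldots,X_n]]$, with value group $\Phi$, having the following property. If $k''$ is a field, $\Delta\supseteq\Phi$ is an ordered group and some ring homomorphism $\iota\colon k[X_1,\ldots,X_n]\to k''((t^\Delta))$ satisfies $\nu_t\circ\iota=\nu$, then $\Delta\supseteq\Phi^{[n]}$.
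\end{enumerate}
\end{theorem}

The condition $r<n$ in (2) excludes no case. By Abhyankar's inequality, a value group occurring in dimension $n$ has $r\leq n$, and if $r=n$ then $\Phi\simeq\Z^n$ and $\Phi^{[n]}=\Phi$.

\begin{proof}
(1) Consider the pair $(R,K)$ with $K=\Frac R$. In characteristic zero, apply Proposition \ref{pdiv}. In characteristic $p$, if $\dim\Phi/p\Phi\geq n-1$ then $d(K)$ is $n$ or $n-1$, and we apply Proposition \ref{small}. Otherwise we apply Proposition \ref{sharp}.

(2) The hypothesis $\Phi^{[n]}\neq\Phi$ means that the characteristic is $p>0$, that $\Psi\neq p\Psi$ and that $m=\dim\Phi/p\Phi\leq n-2$. So Proposition \ref{tower} applies, with $1\leq N\leq n-1$.

The obstructed field $L_0(z)$ of Lemma \ref{dense} is generated over $k$ by $N+1$ elements $y_0,\ldots,y_N$, among which are the monomials of a basis of $\Lambda_0$. Let $v$ be the rank one coarsening of $\nu$. One of these monomials, say $y_0$, has $v(y_0)\neq0$. After inverting it if necessary and multiplying the other generators by powers of it, we have $v(y_i)>0$ for all $i$. Then $Y_i\mapsto y_i$ defines by convergence a morphism
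$$\phi\colon k[[Y_0,\ldots,Y_N]]\to\widehat L.$$
Its image $R$ is a complete local domain over $k$ in which $\nu$ is centered. Since $L_0(z)\subseteq\Frac R\subseteq\widehat L$, the valuation of $\Frac R$ has value group $\Phi$ and residue field $k$.

The morphism $\phi$ is injective. Otherwise $\dim R\leq N$. If $m<r$, then $N=r$ and Abhyankar's inequality makes $\Phi$ finitely generated, which contradicts $m<r$. If $m=r$, then $\dim R\leq m+1$, and by (1) the obstructed field $L_0(z)$ has a valued embedding with exponents in $\Phi$. This contradicts $\Phi^\sharp\neq\Phi$.

To reach dimension $n$ we use Osgood's classical substitution. Choose $f_1=Y_1,f_2,\ldots,f_{n-N}\in k[[Y_1]]$ algebraically independent over $k$, and send $X_1,\ldots,X_n$ to
$$Y_0,\quad Y_0f_1,\ldots,Y_0f_{n-N},\quad Y_0Y_2,\ldots,Y_0Y_N.$$
In the image of a series, the coefficient of $Y_0^e$ is its homogeneous part of degree $e$ evaluated at $(1,f_1,\ldots,f_{n-N},Y_2,\ldots,Y_N)$. So we get a local injection $k[[X]]\to k[[Y]]$, under which $k(X)$ contains $k(Y)=L_0(z)$. The restriction of $\nu$ to $k[[X]]$ therefore has value group $\Phi$, residue field $k$ and the stated property.
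\end{proof}

When $k$ is algebraically closed and $\nu$ is zero dimensional we have $k'=k$. Elements $\xi_i\in R$ whose values $\gamma_i$ generate the semigroup $\nu(R\setminus\{0\})$ are then sent to series
$$\xi_i(t)=\rho_it^{\gamma_i}+\sum_{\delta>\gamma_i}c^{(i)}_\delta t^\delta,\qquad\rho_i\in k^*,\quad\delta\in\Phi^{[n]},$$
of the form considered in \cite{Te2}. We obtain the exact range of validity, in all ranks, of the embedded Kaplansky theorem with exponents in the value group.

\begin{corollary}
Let $k$ be algebraically closed, and let $\Phi$ be the value group of a valuation of the fraction field of an $n$-dimensional complete local domain over $k$, centered in that domain. The following are equivalent.
\begin{enumerate}
\item Every zero dimensional valuation with value group $\Phi$ on such a domain is induced by an embedding in $k[[t^{\Phi_{\geq0}}]]$.
\item Every such valuation has a parametrization with exponents in $\Phi$.
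\item The characteristic is zero; or it is $p>0$ and $\dim\Phi/p\Phi\geq n-1$; or it is $p>0$ and $\Phi$ is a lexicographic product $\Z\times\cdots\times\Z\times\Psi$, with $a\geq0$ factors $\Z$ and $\Psi=p\Psi$.
\end{enumerate}
\end{corollary}
\begin{proof}
With the notation of the introduction, $\Phi/\Psi$ is the lexicographically ordered group $\Z^a$, so $\Phi\simeq\Z^a\times\Psi$. Hence (3) says that $\Phi^{[n]}=\Phi$, and Theorem \ref{main} applies.
\end{proof}

\subsection{Remarks}\

\noindent
1) Take $R=k$ in Propositions \ref{pdiv}, \ref{sharp} and \ref{small}. We find that a valued function field of transcendence degree $n$ over $k$, with value group $\Phi$, embeds in $k'((t^{\Phi^{[n]}}))$. By Theorem \ref{main}(2) this group is optimal already for $k(X_1,\ldots,X_n)$.

\smallskip\noindent
2) The proof of Proposition \ref{pdiv} does not use that $k$ is perfect, but Theorem \ref{main}(1) needs it. If $s\in k\setminus k^p$ and $q$ is a power of $p$, the normalization of $k[[x,y]]/(y^q-sx^q-x^{q+1})$ is a discrete valuation ring with uniformizer $x$. Any $k$-embedding in $k'((t^\Delta))$ satisfies $\iota(x)=(\iota(y/x)-s^{1/q})^q$, so $\Delta$ must contain $\nu(x)/q$.

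\smallskip\noindent
3) Theorem \ref{main} is optimal in terms of $n$ and $\Phi$. When $\Phi^{[n]}\neq\Phi$, it does not say which individual valuations still have a parametrization with exponents in $\Phi$. We have not treated mixed characteristic, nor the uniqueness question raised in \cite{Te2}.

\end{document}
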